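\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cohomogeneity-one $G_2$-Laplacian flow on the 7-torus\\ as a Burgers system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Huang, Wang and Yao: on $\T^4$, a hypersymplectic flow of simple type is defined for all $t\geq0$ and tends to the standard flat structure up to diffeomorphism. The same then holds for the associated $G_2$-Laplacian flow on $\T^7$. In a normalised arc length coordinate the flow becomes a viscous Burgers system on the circle with decreasing $L^2$ norm. One energy argument gives existence, regularity and exponential convergence together.
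\end{abstract}

\section{Introduction}

A \emph{hypersymplectic structure} on an oriented $4$-manifold $X$ is a triple $\underline\omega=(\omega_1,\omega_2,\omega_3)$ of closed $2$-forms for which the matrix $(\omega_i\wedge\omega_j)$ is positive definite at every point. There is a unique Riemannian metric $g$, with volume form $\mu$, such that the $\omega_i$ are self-dual and the matrix
\[
Q=\Big(\frac{\omega_i\wedge\omega_j}{2\mu}\Big)
\]
has determinant $1$. When $Q$ is constant, $g$ is hyperk\"ahler.

Donaldson \cite{D} asked whether a compact hypersymplectic $4$-manifold is always hyperk\"ahler. (A positive answer is announced in the recent preprint \cite{O}, which is not used here.) With this question in view, Fine and Yao \cite{FY} introduced the \emph{hypersymplectic flow}
\begin{equation}\label{flow}
\partial_t\omega_i=\dd\tau_i,\qquad
\tau_i=\sum_{j=1}^3 *\big((\dd Q\,Q^{-1})_{ij}\wedge\omega_j\big).
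\end{equation}
They showed that if $\underline\omega(t)$ solves \eqref{flow}, then the closed $G_2$-structures
\begin{equation}\label{G2}
\varphi=\dd\theta_1\wedge\dd\theta_2\wedge\dd\theta_3-\sum_{i=1}^3\dd\theta_i\wedge\omega_i
\end{equation}
on $X\times\T^3$ solve the \emph{$G_2$-Laplacian flow} $\partial_t\varphi=\Delta_\varphi\varphi$ of Bryant \cite{B} and Hitchin \cite{H}. For that flow, Bryant and Xu \cite{BX} established short time existence and uniqueness, and Lotay and Wei obtained derivative estimates, an extension criterion \cite{LW1} and dynamical stability \cite{LW2}. On a compact $X$, the flow \eqref{flow} continues as long as its torsion is bounded \cite{FY}.

Huang, Wang and Yao \cite[Theorems 3.5 and 3.6]{HWY} proved long time existence and convergence modulo diffeomorphisms for all initial data of \emph{simple type} on $\T^4$, a $\T^3$-invariant class recalled in Section \ref{sec-simple}. They first develop a short time theory for a differential-integral system and bound $Q$ and the torsion by the maximum principle. They then bound the curvature by a blow-up argument, which uses an injectivity radius estimate, Cheeger--Gromov compactness, the splitting theorem and the results of \cite{LW1}. Fine, He and Yao \cite{FHY} later replaced the diagonal coefficient matrix of \cite{HWY} by any positive symmetric one. Their proof rests on \cite{BX} and on the extension theorem of \cite{FY}.

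The purpose of this note is to prove the full result of \cite{HWY}, \emph{long time existence} (Theorem \ref{thm-existence}) and \emph{convergence} (Theorem \ref{thm-convergence}), without any of these tools. We need only ordinary differential equations, the Poincar\'e and Sobolev inequalities on the circle, and the Arzel\`a--Ascoli theorem. The proof also gives an exponential rate. We do not treat the larger class of \cite{FHY}.

The idea is to work from the start in the normalised arc length coordinate of the circle $\T^4/\T^3$. After a change of time, the logarithmic derivatives of the entries of $Q$ satisfy a semilinear system $\partial_su=u''+N(u)'$. The nonlinear term can only decrease the $L^2$ norm of $u$, and in one space dimension this controls all derivatives. The arc length coordinate already appears in \cite{HWY}, where it is used for the injectivity radius and to extract the limit, but not to solve the equation. Fixing a gauge to make a geometric flow parabolic is DeTurck's idea \cite{DT}, and the constant speed gauge is familiar for moving curves \cite{HLS}. The $L^2$ inequality corresponds to Bryant's formula \cite{B} for the second time derivative of the volume, and the Galerkin argument is the classical one from fluid mechanics \cite{T}.

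Section \ref{sec-simple} writes out the flow of simple type and reduces it to the Burgers system. Section \ref{sec-apriori} contains the two estimates on the nonlinear term. Long time existence is proved in Section \ref{sec-existence} and convergence in Section \ref{sec-convergence}.

\section{The flow of simple type on the $4$-torus}\label{sec-simple}

Let $S^1=\R/2\pi\mathbb Z$, and give $\T^4=S^1\times\T^3$ the coordinates $x_0,x_1,x_2,x_3$. For a function $v$ on $S^1$, we write $v'$ for its derivative and $\langle v\rangle=\frac1{2\pi}\int_{S^1}v$ for its mean. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

A hypersymplectic structure is of \emph{simple type} if
\begin{equation}\label{simple}
\omega_i=A_i(x_0)\,\dd x_0\wedge\dd x_i+\dd x_j\wedge\dd x_k,
\qquad A_i>0,\quad \langle A_i\rangle=1,
\end{equation}
with $A_i$ smooth. The last condition is equivalent to the form $A_i=1+\phi_i''$ used in \cite{HWY}. The standard hyperk\"ahler triple $\underline\omega^0$ is the case $A_1=A_2=A_3=1$.

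\subsection{Evolution equations}

Put $V=(A_1A_2A_3)^{1/3}$ and $f_i=A_i/V$, so that $f_1f_2f_3=1$. In the coframe $e^0=V\dd x_0$, $e^i=\sqrt{f_i}\,\dd x_i$ we have
\[
\omega_i=\sqrt{f_i}\,(e^0\wedge e^i+e^j\wedge e^k).
\]
Hence this coframe is orthonormal for $g$, and $Q=\mathrm{diag}(f_1,f_2,f_3)$. Therefore
\[
\tau_i=\frac{f_i'}{f_i}*(\dd x_0\wedge\omega_i)
=\frac{f_i'}{V\sqrt{f_i}}*(e^0\wedge e^j\wedge e^k)=\frac{f_i'}{V}\,\dd x_i .
\]
So, as in \cite{HWY}, a family of the form \eqref{simple} solves \eqref{flow} exactly when
\begin{equation}\label{eqA}
\partial_tA_i=\Big(\frac{f_i'}{V}\Big)',\qquad i=1,2,3.
\end{equation}

\subsection{Reduction to a Burgers system}

Let $E$ be the space of smooth maps $u:S^1\to\R^3$ with $\langle u\rangle=0$ and $u_1+u_2+u_3=0$. For $u\in E$, define a function $b=b(u)$ and a map $N(u):S^1\to\R^3$ by
\begin{equation}\label{defN}
3b'=|u|^2-\langle|u|^2\rangle,\qquad \langle b\rangle=0,\qquad
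N_i(u)=u_i^2-bu_i-b'.
\end{equation}
The sum $\sum_iN_i(u)=\langle|u|^2\rangle$ is constant on $S^1$, so $N(u)'\in E$. We consider the system
\begin{equation}\label{burgers}
\partial_su=u''+N(u)',\qquad u(\cdot,s)\in E,\qquad u(\cdot,0)=u^0.
\end{equation}

A structure $\underline\omega(0)$ of simple type determines $u^0$ as follows. Let $\ell_0=\langle V(\cdot,0)\rangle$. The normalised arc length
\[
G_0(x)=\frac1{\ell_0}\int_0^xV(\xi,0)\,\dd\xi
\]
is an orientation preserving diffeomorphism of $S^1$. Define positive functions $h_i^0$ by $A_i(\cdot,0)=(h_i^0\circ G_0)\,G_0'$. Then $\langle h_i^0\rangle=1$ and $h_1^0h_2^0h_3^0=\ell_0^3$. Consequently $u_i^0=(\log h_i^0)'$ defines an element $u^0\in E$.

In the next proposition, $b$ turns out to be the velocity that keeps the coordinate proportional to arc length.

\begin{proposition}[Reduction]\label{prop-reduction}
Suppose that \eqref{burgers}, with this $u^0$, has a smooth solution on $S^1\times[0,\infty)$. Then there are smooth families of positive functions $h_i(\cdot,s)$ and of orientation preserving diffeomorphisms $G_s$ of $S^1$, and a diffeomorphism $s\mapsto t(s)$ of $[0,\infty)$, such that
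\begin{equation}\label{hprops}
(\log h_i)'=u_i,\qquad \langle h_i\rangle=1,\qquad t(s)\leq s,
\end{equation}
and such that
\begin{equation}\label{defA}
A_i(\cdot,t(s))=\big(h_i(\cdot,s)\circ G_s\big)\,G_s'
\end{equation}
solves \eqref{eqA} with the given initial values.
\end{proposition}

\begin{proof}
Set
\[
h_i(\cdot,s)=h_i^0\exp\int_0^s\big(u_i'+N_i(u)\big)\,\dd\sigma .
\]
By \eqref{burgers}, $(\log h_i)'=u_i$. Thus $h_i'=u_ih_i$ and $h_i''=(u_i'+u_i^2)h_i$, which gives
\begin{equation}\label{eqh}
\partial_sh_i=(u_i'+u_i^2-bu_i-b')\,h_i=h_i''-(bh_i)'.
\end{equation}
In particular $\langle h_i\rangle=1$ for all $s$.

The function $\ell=(h_1h_2h_3)^{1/3}$ equals $\ell_0\exp\big(\frac13\int_0^s\langle|u|^2\rangle\,\dd\sigma\big)$. So it depends only on $s$, and $\ell\geq\ell_0$. Averaging the inequality $\ell\leq\frac13(h_1+h_2+h_3)$ gives $\ell\leq1$. Hence $t(s)=\int_0^s\ell^2\,\dd\sigma$ is a diffeomorphism of $[0,\infty)$ with $t(s)\leq s$.

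Let $G_s$ solve the ordinary differential equation $\partial_sG_s=b(\cdot,s)\circ G_s$, starting from $G_0$. Since $S^1$ is compact, $G_s$ exists for all $s$ and is an orientation preserving diffeomorphism. The functions \eqref{defA} are positive, have mean $1$ and take the given initial values. By \eqref{eqh},
\[
\partial_sA_i=\big((\partial_sh_i+bh_i'+b'h_i)\circ G_s\big)\,G_s'
=(h_i''\circ G_s)\,G_s'=(h_i'\circ G_s)'.
\]
On the other hand $V=\ell\,G_s'$ and $f_i=\ell^{-1}h_i\circ G_s$, so $f_i'/V=\ell^{-2}\,h_i'\circ G_s$. As $\partial_t=\ell^{-2}\partial_s$, equation \eqref{eqA} follows.
\end{proof}

\section{Long time existence and convergence}

\subsection{A priori estimates}\label{sec-apriori}

For $m\geq0$ let $\|v\|_m$ be the $L^2(S^1)$ norm of the $m$-th derivative $v^{(m)}$. If $\langle v\rangle=0$, then
\begin{gather}
\|v\|_m\leq\|v\|_{m+1},\qquad \sup|v^{(m)}|\leq\sqrt{2\pi}\,\|v\|_{m+1},\label{sobolev}\\
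\|v\|_p\|v\|_q\leq\|v\|_r\|v\|_{p+q-r}\qquad\text{for }0\leq r\leq\min(p,q).\label{convex}
\end{gather}
The first line consists of the Poincar\'e and Sobolev inequalities. The second holds because integration by parts gives $\|v\|_{m+1}^2\leq\|v\|_m\|v\|_{m+2}$, so that for $v\neq0$ the ratio $\|v\|_{m+1}/\|v\|_m$ is nondecreasing in $m$.

\begin{lemma}\label{lem-N}
For every $u\in E$ and $m\geq0$,
\begin{gather}
\int_{S^1}u'\cdot N(u)\geq0,\label{sign}\\
\|N(u)\|_m\leq c_m\,(1+\|u\|_0)\,\|u\|_1\|u\|_m,\label{tame}
\end{gather}
where $c_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Each $u_i^2u_i'$ has integral zero, and $\sum_iu_i'=0$. So \eqref{defN} gives
\[
\int_{S^1}u'\cdot N(u)=-\frac12\int_{S^1}b\,(|u|^2)'=-\frac32\int_{S^1}b\,b''=\frac32\int_{S^1}(b')^2\geq0 .
\]

For \eqref{tame}, write $\lesssim$ for an inequality up to a factor depending only on $m$. The Leibniz rule, \eqref{sobolev} and \eqref{convex} with $r=1$ give
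\[
\|u_i^2\|_m\lesssim\sum_{p+q=m,\ p\leq q}\|u\|_{p+1}\|u\|_q\lesssim\|u\|_1\|u\|_m .
\]
(When $m=0$ the last step is trivial.) By \eqref{defN}, it follows that $\|b'\|_m\lesssim\|u\|_1\|u\|_m$ for every $m$. Using this, \eqref{sobolev} for $b$, and \eqref{convex} with $r=0$, we get
\[
\|bu_i\|_m\lesssim\sum_{p+q=m}\|b'\|_p\|u\|_q
\lesssim\|u\|_1\sum_{p+q=m}\|u\|_p\|u\|_q
\lesssim\|u\|_1\|u\|_0\|u\|_m .
\]
These are the three terms of $N_i(u)$.
\end{proof}

\subsection{Long time existence}\label{sec-existence}

From now on, $C_m$ denotes a constant that depends only on $m$ and the initial data, and may change from line to line.

\begin{proposition}[Global solution and decay]\label{prop-burgers}
For every $u^0\in E$, the system \eqref{burgers} has a smooth solution on $S^1\times[0,\infty)$ satisfying
\begin{equation}\label{decay}
\|u(\cdot,s)\|_m\leq C_me^{-s/2}\qquad\text{for all }m\geq0,\ s\geq0.
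\end{equation}
\end{proposition}

\begin{proof}
Let $P_n$ be the truncation of Fourier series to frequencies at most $n$. It is an orthogonal projection in $L^2$, commutes with differentiation and preserves $E$. On the finite dimensional space $P_nE$, let $v=v^n$ solve the polynomial ordinary differential equation
\begin{equation}\label{galerkin}
\partial_sv=v''+P_nN(v)',\qquad v(0)=P_nu^0 .
\end{equation}
Since $P_nv=v$, integration by parts gives
\begin{equation}\label{energy}
\frac{\dd}{\dd s}\|v\|_m^2=-2\|v\|_{m+1}^2-2\int_{S^1}v^{(m+1)}\cdot N(v)^{(m)} .
\end{equation}
For $m=0$ the right side is at most $-2\|v\|_1^2$, by \eqref{sign}. Hence $v$ exists for all $s\geq0$, and
\begin{equation}\label{L2}
\|v\|_0\leq\|u^0\|_0,\qquad \int_0^\infty\|v\|_1^2\,\dd s\leq\tfrac12\|u^0\|_0^2 .
\end{equation}
For arbitrary $m$, the Cauchy--Schwarz inequality, \eqref{sobolev}, \eqref{tame} and the first bound in \eqref{L2} turn \eqref{energy} into
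\[
\frac{\dd}{\dd s}\|v\|_m^2\leq-\|v\|_{m+1}^2+\|N(v)\|_m^2
\leq\big(-1+C_m\|v\|_1^2\big)\,\|v\|_m^2 .
\]
Integrating this with the second bound in \eqref{L2}, we obtain $\|v\|_m\leq C_me^{-s/2}$, with $C_m$ independent of $n$.

It remains to let $n\to\infty$. By \eqref{sobolev}, \eqref{tame} and \eqref{galerkin}, each spatial derivative of $v^n$ and of $\partial_sv^n$ is bounded uniformly in $n$ and $s$. By the Arzel\`a--Ascoli theorem, a subsequence converges with all its spatial derivatives, locally uniformly in $s$. The limit $u$ takes values in $E$ and satisfies \eqref{decay}. Integrating \eqref{galerkin} in $s$ and passing to the limit in each Fourier coefficient gives
\[
u(\cdot,s)=u^0+\int_0^s\big(u''+N(u)'\big)\,\dd\sigma .
\]
If $u$ and all its spatial derivatives are $C^p$ in $s$, then so are the integrand and all its spatial derivatives, and the identity improves $p$ to $p+1$. Thus $u$ is smooth and solves \eqref{burgers}.
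\end{proof}

\begin{theorem}[Long time existence]\label{thm-existence}
For every smooth hypersymplectic structure $\underline\omega(0)$ of simple type on $\T^4$, the flow \eqref{flow} has a smooth solution $\underline\omega(t)$ of simple type, defined for all $t\in[0,\infty)$, that starts at $\underline\omega(0)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop-reduction} to the solution given by Proposition \ref{prop-burgers}.
\end{proof}

\begin{remark}
There is no other smooth solution with this initial value. Indeed, by \cite{BX}, a Laplacian flow of closed $G_2$-structures on a compact $7$-manifold is determined by its initial value, and this applies to \eqref{G2}. Our proofs do not use this fact.
\end{remark}

\subsection{Convergence}\label{sec-convergence}

\begin{theorem}[Convergence]\label{thm-convergence}
Let $\underline\omega(t)$ be the solution in Theorem \ref{thm-existence}. There is a smooth family of orientation preserving diffeomorphisms $F_t$ of $\T^4=S^1\times\T^3$, each acting as the identity on the factor $\T^3$, such that
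\[
\big\|F_t^*\underline\omega(t)-\underline\omega^0\big\|_{C^m(\T^4)}\leq C_me^{-t/2}
\qquad\text{for all }m\geq0,\ t\geq0 .
\]
In particular, $F_t^*\underline\omega(t)\to\underline\omega^0$ in $C^\infty$ as $t\to\infty$.
\end{theorem}

\begin{proof}
For $t=t(s)$ put $F_t=G_s^{-1}\times\id_{\T^3}$. By \eqref{defA},
\[
F_t^*\omega_i(t)-\omega_i^0=\big(h_i(x_0,s)-1\big)\,\dd x_0\wedge\dd x_i .
\]
Since $\langle h_i\rangle=1$, the function $\log h_i(\cdot,s)$ vanishes somewhere on $S^1$, and its derivative is $u_i$. So \eqref{decay} and \eqref{sobolev} give $\|\log h_i\|_{C^m}\leq C_me^{-s/2}$ for every $m$. Hence $\|h_i-1\|_{C^m}\leq C_me^{-s/2}\leq C_me^{-t/2}$, by \eqref{hprops}.
\end{proof}

\begin{remark}
The flow converges even without reparametrisation. This can be deduced from Theorem \ref{thm-convergence} and the stability theorem of \cite{LW2}, but here it is visible directly. By \eqref{defN} and \eqref{decay}, $b$ decays exponentially in every $C^m$. We have $\partial_sG_s=b\circ G_s$ and $\partial_s(\log G_s')^{(m)}=(b'\circ G_s)^{(m)}$, and the last expression involves derivatives of $G_s$ of order at most $m$. By induction on $m$, both $G_s$ and $\log G_s'$ converge in $C^\infty$. The limit $G_\infty$ is therefore a diffeomorphism, and \eqref{defA} shows that $\underline\omega(t)\to(G_\infty\times\id_{\T^3})^*\underline\omega^0$ smoothly.
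\end{remark}

Finally, substitute $\underline\omega(t)$ into \eqref{G2}. This gives a $\T^6$-invariant solution $\varphi(t)$ of the $G_2$-Laplacian flow on $\T^7$ for all $t\geq0$. By Theorem \ref{thm-convergence}, $(F_t\times\id_{\T^3})^*\varphi(t)$ tends to the standard torsion-free $G_2$-structure, exponentially fast in every $C^m$ norm.

\end{document}
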